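\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\intp}{\int\!\frac{d^4p}{(2\pi)^4}}
\newcommand{\Vol}{{\cal V}}

\title{A Unitarity Bound on Distant Supersymmetry Breaking\\
on the Orbifold $T^2/Z_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-loop mass of a brane scalar in 6d ${\cal N}=1$ $U(1)$ gauge
theory on $T^2/Z_2$, when supersymmetry is broken by an arbitrary unitary sector
at a distance from the brane. We show that, to all orders in the couplings of this
sector, the squared mass is ultraviolet finite and has an upper bound fixed by the
gauge coupling and the geometry. Among all sectors living on the two distant fixed
lines, the antiperiodic Scherk-Schwarz twist gives the largest value.
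For a hidden brane of codimension two and thickness $\varepsilon$, the optimal bound
vanishes as $\ln L/L$, with $L\sim\ln(1/\varepsilon)$.
We also find the exact range of squared masses due to general gaugino mass terms.
It includes negative values, which no twist can produce.
\end{abstract}

\section{Introduction}

Separating the breaking of supersymmetry (SUSY) from the visible matter in extra
dimensions is a well-known way to obtain flavor-blind scalar masses
\cite{peskin,gaugino}. On $S^1/Z_2$, a brane scalar gets a finite one-loop mass both
from a Scherk-Schwarz (SS) twist \cite{SS,adpq} and from gaugino mass terms on the
other brane \cite{ah,choilee}. A recent review of SS breaking is
Ref.~\cite{benakli}.

The 6d theory on $T^2/Z_2$ was treated by Lee \cite{lee}. He obtained a finite
one-loop mass for the two-parameter family of SS twists, and related the twists to
gaugino masses on two distant lines. For gaugino masses at a fixed point, he noted
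instead a logarithmic divergence in the brane thickness. Ghilencea and Lee \cite{gl}
extended the SS result to oblique tori and found a supersymmetric higher-derivative
counterterm at nonzero external momentum. These calculations rely on an explicit
Kaluza-Klein (KK) spectrum, which is rarely available in two extra dimensions.

General hidden sectors can be described by current correlators \cite{ggm}.
In 5d, McGarrie and Russo \cite{mr} found the scalar mass to first order in these
correlators. Their formula is linear in the correlators, so it sets no limit on the
size of the mass. In 4d, the mass has been expressed through the full propagators of
the vector multiplet \cite{is} and through spectral functions \cite{kitano}.

In this paper, we determine how large the brane scalar mass can be when nothing is
known about the hidden sector except that it is unitary and distant. We assume that the
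bulk vector multiplet is free in a region $\Omega$ around the visible brane. Outside
$\Omega$, the dynamics may be strongly coupled and may break the gauge symmetry. We work at
second order in the charge $Q$ of the brane scalar, and make no other expansion.
We show that the mass is ultraviolet (UV) finite and satisfies
\be
m^2_\phi\le 4g_6^2Q^2\intp\,\big[G_N-G_D\big](p;0,0),\label{intro}
\ee
where $G_N$ and $G_D$ are the Neumann and Dirichlet Green functions of $\Omega$.
For breaking on the two distant lines, the antiperiodic twist saturates this bound.
For breaking near a fixed point, we find the optimal bound in the thin-brane limit, and it
tends to zero. Finally, we obtain the full range of masses due to position-dependent gaugino
masses. An explicit example shows that gaugino masses on a line are not always equivalent
to a twist.

Our tools are the Dirichlet and Thomson variational principles, which underlie the
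comparison of boundary conditions in spectral theory \cite{krein,rs}. Related uses of
positivity are the material-independent limits on Casimir-Polder forces \cite{casimir},
and the Dirichlet-Neumann window for a free scalar with a conformal boundary
\cite{behan}. The step we add is to derive such a comparison for every component of the
vector multiplet from sum rules that hold in $\Omega$ alone.

The plan is as follows. In section 2 we obtain the mode expansion and the sum rules for a
general distant sector. In section 3 we use them to bound the bulk propagators, and in
section 4 we bound the scalar mass. Section 5 deals with gaugino masses in a region, on a
line and near a point. Section 6 contains our conclusions.

\section{Distant breaking of SUSY on $T^2/Z_2$}

We use coordinates $y=(x_5,x_6)$ on a rectangular torus with radii $R_5,R_6$ and area
$\Vol=4\pi^2R_5R_6$. The $Z_2$ acts as $y\to-y$. Fields are normalized on the covering torus,
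so that $g_4^2=g_6^2/\Vol$. The free $U(1)$ vector multiplet has the Lagrangian
\cite{lnz,lee}
\be
{\cal L}=-\frac14F_{MN}F^{MN}+\frac12\vec D^{\,2}
-i\sum_{i=1,2}\chi^i\sigma^\mu\partial_\mu\bar\chi^i
+(\chi^2\partial\chi^1+c.c.),\qquad \partial\equiv\partial_5-i\partial_6 ,\label{lag}
\ee
in the mostly plus metric. The fields $A_\mu$ and $\chi^1$ are even, while $A_a$ $(a=5,6)$ and
$\chi^2$ are odd. A massless chiral multiplet of charge $Q$ sits at $y=0$. It couples minimally to
the 4d vector multiplet $(A_\mu,\chi^1,D^3-F_{56})$.

Let $\Omega$ be an open, connected and $Z_2$-invariant region containing the origin.
We make two assumptions on the theory at $Q=0$.
\begin{itemize}
\item[(A)] It is unitary and causal, and has a 4d Poincar\'e invariant vacuum with no
tachyons.
\item[(B)] In $\Omega$, the vector multiplet is governed by eq.~(\ref{lag}). That is, it obeys
the free field equations, the Bianchi identities and the canonical equal-time
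(anti)commutation relations there.
\end{itemize}
We call everything outside $\Omega$ the hidden sector. For instance, the SS twists and the line masses
of Ref.~\cite{lee} satisfy (A) and (B) on the rectangle
\be
\Omega_\square=\{|x_5|<\pi R_5,\ |x_6|<\pi R_6\}.
\ee
If (B) holds in $\Omega$, it also holds in any smaller region.

For $y\in\Omega$, we regard $F_{MN}$ and $\chi^i$ as 4d fields labelled by $y$. By (A), their
connected two-point functions have a K\"all\'en-Lehmann representation. This means that they
coincide with the two-point functions of
\begin{align}
F_{\mu\nu}&=\sum_n v_n(y)\,(\partial_\mu V^n_\nu-\partial_\nu V^n_\mu),\nonumber\\
F_{\mu a}&=-\sum_{M_n>0}\partial_av_n(y)\,V^n_\mu+\sum_k w_{ka}(y)\,\partial_\mu S^k,\nonumber\\
F_{56}&=\sum_kb_k(y)\,S^k,\qquad b_k=\nabla\times w_k\equiv\partial_5w_{k6}-\partial_6w_{k5},\nonumber\\
\chi^i&=\sum_ru^i_r(y)\,\eta^r.\label{modes}
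\end{align}
Here $V^n_\mu$, $S^k$ and $\eta^r$ are independent, canonically normalized free 4d vectors, real
scalars and Weyl spinors, with masses $M_n,M_k,M_r\ge0$. The sums include integrals over any continuum,
in particular over the multi-particle states of the hidden sector. By CPT, we can take $v_n$ and $w_k$
real, and the fermion masses to be of Majorana type.
The Bianchi identities have been used to relate the coefficients in the first three
lines.\footnote{The 4d Bianchi identity forbids the dual field strength of a massive vector in $F_{\mu\nu}$.
The 4d vector $F_{\mu a}$ cannot create massless states of helicity $\pm1$. Hence
the wave function of such a state in $F_{\mu\nu}$ is constant, and its phase can be absorbed by a duality
rotation of $V^n$.} They also imply that $v_n$ is constant when $M_n=0$.

The field equations are linear in $\Omega$, so they hold mode by mode:
\be
-\Delta v_n=M_n^2v_n,\qquad M_k^2w_k=\tilde\nabla b_k,\qquad
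\partial u^1_r=-M_r\bar u^2_r,\qquad \partial u^2_r=M_r\bar u^1_r .\label{eom}
\ee
Here $\Delta=\partial_5^2+\partial_6^2$ and $\tilde\nabla b=(\partial_6b,-\partial_5b)$.
It follows that $-\Delta b_k=M_k^2b_k$ and $-\Delta u^1_r=M_r^2u^1_r$.
We have no boundary conditions for these equations, and the wave functions need not be orthogonal in
$\Omega$.

The wave functions are nevertheless complete in $\Omega$. Let us write $(f,h)=\int d^2y\,\bar fh$ and
$\|f\|^2=(f,f)$. By a test function we mean a smooth function with compact support in $\Omega$, having the
parity of the field that it multiplies. The canonical commutators are $c$-numbers, so they can be evaluated from
eq.~(\ref{modes}). For real test functions $f$ and $X=(X_5,X_6)$, and complex $Z$, we get
\begin{align}
&\sum_n(v_n,f)^2=\|f\|^2,\label{sr1}\\
&\sum_{M_n>0}\frac{(\nabla v_n,X)^2}{M_n^2}+\sum_k(w_k,X)^2=\|X\|^2,\label{sr2}\\
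&\sum_r|(u^i_r,Z)|^2=\|Z\|^2,\qquad i=1,2.\label{sr3}
\end{align}
The first rule comes from $[F_{jl},F_{0m}]$, with $j,l,m$ ordinary spatial indices, and the third from
$\{\chi^i,\bar\chi^i\}$. The second comes from
\be
[F_{jb}(\vec x{\,}',y'),F_{0a}(\vec x,y)]=i\delta_{ab}\,\partial'_j\delta^3(\vec x{\,}'-\vec x)\,\delta^2(y'-y),
\ee
projected on odd functions, together with
$[V_j(\vec x{\,}'),V_0(\vec x)]=iM^{-2}\partial'_j\delta^3(\vec x{\,}'-\vec x)$ for a massive vector.
Each sum rule has a bilinear version, obtained by polarization.

We will need three consequences for the scalar modes. Since $(b_k,f)=(w_k,\tilde\nabla f)$ and
$(\nabla v_n,\tilde\nabla f)=0$, eq.~(\ref{sr2}) gives
\be
\sum_k(b_k,f)^2=\|\nabla f\|^2,\qquad
\sum_k(b_k,f)(w_k,X)=(f,\nabla\times X).\label{sr4}
\ee
By eq.~(\ref{eom}), we have $M_k^2(w_k,X)=(b_k,\nabla\times X)$. Setting $f=\nabla\times X$ in the last relation, we then find
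\be
\sum_kM_k^2(w_k,X)^2=\|\nabla\times X\|^2.\label{sr5}
\ee

\section{Bounds on the bulk propagators}

At Euclidean 4d momentum $p>0$, we define the exact propagators in $\Omega$ by
\begin{align}
(f,G_Vf)&=\sum_n\frac{(v_n,f)^2}{p^2+M_n^2},\qquad
(f,G_\lambda f)=\sum_r\frac{|(u^1_r,f)|^2}{p^2+M_r^2},\nonumber\\
p^2(f,G_Sf)&=\|f\|^2-\sum_k\frac{(b_k,f)^2}{p^2+M_k^2},\label{props}
\end{align}
where $f$ is a real even test function. Thus $G_V$ is the propagator of the transverse gauge field, and
$G_\lambda$ multiplies $\sigma^\mu p_\mu$ in $\langle\chi^1\bar\chi^1\rangle$. The combination $p^2G_S$ describes the exchange
of $D^3-F_{56}$, with the contact term due to $D^3$. By eqs.~(\ref{eom}), (\ref{sr1}), (\ref{sr3}) and (\ref{sr4}), all three
propagators solve $(p^2-\Delta)G=1$ in $\Omega$. For unbroken SUSY and no hidden sector, they are all equal to the torus
Green function $G_T$.

Let us introduce three reference propagators, which depend only on $\Omega$:
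\begin{align}
(f,G_Df)&=\sup_h\big[\,2(f,h)-p^2\|h\|^2-\|\nabla h\|^2\big],\label{GD}\\
(f,G_Nf)&=\inf_X\big[\,p^{-2}\|f-\nabla\cdot X\|^2+\|X\|^2\big],\label{GN}\\
(f,G_\partial f)&=\inf_Z\big[\,p^{-2}\|f-\bar\partial Z\|^2+\|Z\|^2\big].\label{Gd}
\end{align}
Here $h$, $X$ and $Z$ run over test functions. The first expression is the Dirichlet Green function. To identify the
other two, we note that for a differential operator $A$ with adjoint $A^*$,
\be
\inf_X\big[p^{-2}\|f-AX\|^2+\|X\|^2\big]
=\sup_u\big[2\,{\rm Re}(f,u)-p^2\|u\|^2-\|A^*u\|^2\big].\label{dual}
\ee
Indeed, the first bracket minus the second is
$p^{-2}\|f-AX-p^2u\|^2+\|X-A^*u\|^2$. After taking the closure of $A$, this vanishes at $u=(p^2+AA^*)^{-1}f$, $X=A^*u$.
Both sides therefore equal $(f,(p^2+AA^*)^{-1}f)$.
When $A$ is defined on test functions, $u$ is unconstrained at the boundary. So $G_N$ is the Neumann Green function, while
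$G_\partial$ is the Green function with the boundary condition $\partial u=0$. Writing $Z=X_5-iX_6$, we have
${\rm Re}\,\bar\partial Z=\nabla\cdot X$, and hence $G_N\le G_\partial$ on real $f$.

The bounds follow from two elementary inequalities,
\begin{align}
\frac{|\alpha|^2}{p^2+M^2}&\ge2\,{\rm Re}(\bar\alpha c)-(p^2+M^2)|c|^2,\label{I}\\
\frac{|\alpha+M\beta|^2}{p^2+M^2}&\le\frac{|\alpha|^2}{p^2}+|\beta|^2 ,\label{II}
\end{align}
which hold for all complex $\alpha,\beta,c$.

First consider the gaugino. We apply eq.~(\ref{I}) with $\alpha=(u^1_r,f)$ and $c=(u^1_r,h)$, and sum over $r$.
Because $M_r^2c=(u^1_r,-\Delta h)$, the sum rule (\ref{sr3}) turns the right-hand side into the bracket in
eq.~(\ref{GD}). Thus $G_\lambda\ge G_D$. In the other direction, eq.~(\ref{eom}) gives
\be
(u^1_r,f)=(u^1_r,f-\bar\partial Z)+M_r\,\overline{(u^2_r,\bar Z)} .
\ee
We apply eq.~(\ref{II}) to this decomposition and use eq.~(\ref{sr3}) for both values of $i$. The result is the bracket in
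eq.~(\ref{Gd}), so $G_\lambda\le G_\partial$.

For the gauge boson, $G_V\ge G_D$ follows in the same way from eq.~(\ref{sr1}). For the upper bound, we write
\be
(v_n,f)=(v_n,f-\nabla\cdot X)+M_n\beta_n,\qquad \beta_n=-\frac{(\nabla v_n,X)}{M_n},
\ee
with $\beta_n=0$ for the massless modes, whose wave functions are constant. By eq.~(\ref{sr2}), we have
$\sum_n\beta_n^2\le\|X\|^2$. Then eq.~(\ref{II}) gives $G_V\le G_N$.

For the scalar channel, we apply eq.~(\ref{I}) with $\alpha=(b_k,f)$ and $c=(w_k,X)$. Using eqs.~(\ref{sr2}), (\ref{sr4}) and
(\ref{sr5}), we obtain
\be
\sum_k\frac{(b_k,f)^2}{p^2+M_k^2}\ge2(f,\nabla\times X)-p^2\|X\|^2-\|\nabla\times X\|^2 .
\ee
This is the same as $(f,G_Sf)\le p^{-2}\|f-\nabla\times X\|^2+\|X\|^2$. A rotation of the vector $X$ by $90^\circ$ turns the curl
into a divergence, so $G_S\le G_N$. Altogether, every hidden sector satisfies
\be
G_D\le G_V\le G_N,\qquad G_D\le G_\lambda\le G_\partial,\qquad G_S\le G_N.\label{bracket}
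\ee

It remains to bound $G_S$ from below. Since $\Omega$ is connected, any test function $s$ with $\int s=0$ can be written as
$s=\nabla\times X$ with a test function $X$. Then
\be
(b_k,f)=(b_k,f-s)+M_k\beta_k,\qquad\beta_k=M_k(w_k,X),
\ee
and $\sum_k\beta_k^2=\|s\|^2$ by eq.~(\ref{sr5}). From eqs.~(\ref{II}) and (\ref{sr4}), the sum over $k$ in eq.~(\ref{props}) is at
most $p^{-2}\|\nabla(f-s)\|^2+\|s\|^2$. Setting $s=f-p^2h$, we find
\be
(f,G_Sf)\ge2(f,h)-p^2\|h\|^2-\|\nabla h\|^2\qquad\text{whenever}\quad p^2\!\int h=\int f.\label{Slow}
\ee
The constraint on $h$ can be dropped if the $D$-term quartic coupling is non-negative at zero momentum, in the sense that
\be
\sum_k\frac{(b_k,s)^2}{M_k^2}\le\|s\|^2\qquad\text{for all test functions } s.\label{stab}
\ee
In that case we simply take $\beta_k=(b_k,s)/M_k$, and obtain $G_S\ge G_D$. The condition (\ref{stab}) holds in
particular if the hidden sector affects only the gaugino. We will not need it for UV finiteness or for the upper bound on
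the mass.

\section{One-loop mass correction to a brane scalar}

Let us couple the chiral multiplet to the average of the vector multiplet over a rotationally symmetric profile $f\ge0$, with
$\int f=1$ and small support around the origin. This regulates the visible brane in a supersymmetric and gauge invariant way.
A nonzero $\langle F_{56}\rangle$ would give a tree-level mass linear in $Q$. We assume that it vanishes at the brane, as it does
when the vacuum is invariant under charge conjugation.

At order $Q^2$, only the two-point functions of the vector multiplet enter the self-energy. We evaluate it at zero external momentum in the 4d
Landau gauge, where the diagrams with a derivative gauge vertex vanish. The gauge seagull, the exchange of $D^3-F_{56}$ and the
gaugino loop then give the familiar combination \cite{peskin,is}
\be
m^2_\phi=g_6^2Q^2\intp\,\big(f,[\,3G_V+G_S-4G_\lambda\,]f\big).\label{mf}
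\ee
All the dynamics of the hidden sector is contained in the exact propagators.

Let $G_0=K_0(p|y-y'|)/2\pi$ be the Green function of the infinite plane. For each propagator $G$, the difference $G-G_0$ solves the
homogeneous equation in both arguments near the origin, and is therefore smooth there. We denote its value at $y=y'=0$ by $\delta G(p)$.
The angular average of a homogeneous solution is proportional to $I_0(p|y|)$, so
\be
(f,(G-G_0)f)={\cal F}(p)^2\,\delta G(p),\qquad{\cal F}(p)=\int d^2y\,f(y)I_0(p|y|).\label{form}
\ee
Hence the inequalities of section 3 carry over to $\delta G$. The term $G_0$ cancels in eq.~(\ref{mf}), and for a thin visible brane
we are left with
\be
m^2_\phi=g_6^2Q^2\intp\,\big[\,3\,\delta G_V+\delta G_S-4\,\delta G_\lambda\,\big].\label{mass}
\ee

We first show that this integral is UV finite. Take a disc $|y|<d$ inside $\Omega$, and apply section 3 to the disc. With $x=pd$, the radial
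Dirichlet and Neumann problems give
\be
\delta G_D=-\frac{K_0(x)}{2\pi I_0(x)},\qquad\delta G_N=\delta G_\partial=\frac{K_1(x)}{2\pi I_1(x)}.
\ee
The equality of the last two holds because $|\partial u|=|\nabla u|$ for radial $u$.
Next we maximize eq.~(\ref{Slow}) with a Lagrange multiplier. The constraint lowers the Dirichlet value by
\be
\frac{(\psi,f)^2}{p^2\int(1-\psi)}=\frac{{\cal F}^2}{\pi x^2I_0(x)I_2(x)},\qquad
\psi\equiv1-p^2G_D1=\frac{I_0(p|y|)}{I_0(x)} .
\ee
Using $K_2I_0-K_0I_2=2/x^2$, we arrive at
\be
-\frac{K_0(x)}{I_0(x)}\le2\pi\,\delta G_{V,\lambda}\le\frac{K_1(x)}{I_1(x)},\qquad
-\frac{K_2(x)}{I_2(x)}\le2\pi\,\delta G_S\le\frac{K_1(x)}{I_1(x)}.\label{disc}
\ee
All these ratios behave as $\pi e^{-2x}$ at large $x$. Thus the integrand of eq.~(\ref{mass}) falls off as $e^{-2pd}$,
\emph{uniformly over all hidden sectors}, and no mass counterterm is needed. Since ${\cal F}\le e^{pa}$ for a profile of radius $a$, this also
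justifies the limit of a thin visible brane.

At small $p$, the only bound in eq.~(\ref{disc}) that is not integrable is $K_2/I_2\simeq16/x^4$. It allows at most a logarithmic infrared
divergence towards negative $m^2_\phi$, like the one caused by a light adjoint scalar in Dirac gaugino models \cite{supersoft}.
If the scalars created by $F_{56}$ have a mass gap, then $p^2(f,G_Sf)$ is bounded at small $p$, and the divergence is absent. It is also absent if
eq.~(\ref{stab}) holds. In the latter case, $K_0I_1+K_1I_0=1/x$ gives the two-sided bound
\be
|m^2_\phi|\le\frac{g_6^2Q^2}{4\pi^3d^4}\int_0^\infty\frac{x^2\,dx}{I_0(x)I_1(x)} .\label{twosided}
\ee

We now return to a general region $\Omega$. The bosons enter eq.~(\ref{mass}) with a plus sign and the gaugino with a minus sign. Inserting
$G_V,G_S\le G_N$ and $G_\lambda\ge G_D$, we obtain our main result,
\be
m^2_\phi\le m^2_{\rm max}(\Omega)\equiv4g_6^2Q^2\intp\,\big[\delta G_N-\delta G_D\big].\label{main}
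\ee
This is eq.~(\ref{intro}). It rests only on assumptions (A) and (B).

Let us evaluate it for a hidden sector on the lines $x_5=\pi R_5$ and $x_6=\pi R_6$, so that $\Omega=\Omega_\square$. The images of the origin lie at
$l_n=2\pi(n_5R_5,n_6R_6)$ with integer $n_5,n_6$, and
\be
\delta G_N=\sum_{n\ne0}\frac{K_0(p|l_n|)}{2\pi}=\delta G_T,\qquad
\delta G_D=\sum_{n\neq0}(-1)^{n_5+n_6}\frac{K_0(p|l_n|)}{2\pi}.
\ee
The momentum integral of $K_0(pl)/2\pi$ is $1/(4\pi^3l^4)$. Therefore
\be
m^2_\phi\le\frac{2g_6^2Q^2}{\pi^3}\sum_{n_5+n_6\ {\rm odd}}\frac1{|l_n|^4}
=\frac{g_4^2Q^2R_5R_6}{2\pi^5}\sum_{n_5+n_6\ {\rm odd}}\frac1{(n_5^2R_5^2+n_6^2R_6^2)^2}.\label{rect}
\ee
For comparison, a SS twist leaves the bosons unchanged and shifts the gaugino KK momenta to $(n_a+\omega_a)/R_a$. After Poisson resummation, the mass found in
Ref.~\cite{lee} takes the form
\be
m^2_{\rm SS}(\omega_5,\omega_6)=\frac{g_6^2Q^2}{\pi^3}\sum_{n\ne0}\frac{1-\cos2\pi(n_5\omega_5+n_6\omega_6)}{|l_n|^4}.\label{SS}
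\ee
The right-hand side of eq.~(\ref{rect}) is exactly $m^2_{\rm SS}(\frac12,\frac12)$. Consequently the bound is optimal, and
\emph{no unitary hidden sector on the two lines gives a larger squared mass than the antiperiodic twist}.
Moreover, equality requires $\delta G_V=\delta G_S=\delta G_N$ and $\delta G_\lambda=\delta G_D$ for all $p$. A sector that saturates the bound thus has the same
propagators at the visible brane as this twist.

For $R_5=R_6=R$, we use $\sum_{n\neq0}(n_5^2+n_6^2)^{-2}=4\zeta(2)\beta(2)$, where $\beta(2)=0.9159\ldots$ is Catalan's constant.
The points with even $n_5+n_6$ make up one quarter of this sum, so eq.~(\ref{rect}) becomes
\be
m^2_\phi\le\frac{\beta(2)}{4\pi^3}\,\frac{g_4^2Q^2}{R^2}.
\ee

The argument also applies to the 5d theory on $S^1/Z_2$. One takes all fields and test functions independent of $x_6$, with $A_6$ playing the role
of the real scalar of the vector multiplet. On the interval $|x_5|<\pi R$, we have $\delta G_N-\delta G_D=1/(p\sinh2\pi Rp)$.
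With $g_4^2=g_5^2/2\pi R$, any unitary sector on the brane at $x_5=\pi R$ then obeys
\be
m^2_\phi\le\frac{7\zeta(3)}{16\pi^4}\,\frac{g_4^2Q^2}{R^2}.\label{5d}
\ee
This is again the SS value at $\omega=\frac12$ \cite{adpq,choilee}. It limits the all-orders completion of the 5d formula of Ref.~\cite{mr}.

\section{SUSY breaking due to general gaugino masses}

In this section, we determine which values of $m^2_\phi$ can be reached with the mass terms
\be
{\cal L}_m=-\frac12\big[\mu_1(y)\chi^1\chi^1+\mu_2(y)\chi^2\chi^2\big]+c.c.,
\ee
where $\mu_1,\mu_2$ are bounded, even, complex functions that vanish in $\Omega$. The mode equations on the torus are
\be
{\cal D}u\equiv(\partial u^1-\mu_2u^2,\ \partial u^2+\mu_1u^1)=M(-\bar u^2,\ \bar u^1),
\ee
and $G_\lambda$ is the $11$ component of $(p^2+{\cal D}^\dagger{\cal D})^{-1}$. By eq.~(\ref{dual}), applied on the whole torus,
\begin{align}
(f,G_\lambda f)&=\sup_u\big[2\,{\rm Re}(f,u^1)-p^2\|u\|^2-\|{\cal D}u\|^2\big]\label{va}\\
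&=\inf_{Z_1,Z_2}\bigg[\frac{\|f-\bar\partial Z_1+\bar\mu_1Z_2\|^2+\|\bar\partial Z_2+\bar\mu_2Z_1\|^2}{p^2}
+\|Z_1\|^2+\|Z_2\|^2\bigg].\label{vb}
\end{align}
The bosons are unaffected, so $G_V=G_S=G_T$.

If $\mu_2=0$, the choice $Z_2=0$ in eq.~(\ref{vb}) shows that $G_\lambda\le G_T$. If $\mu_1=0$, the choice $u^2=0$ in eq.~(\ref{va}) shows that
$G_\lambda\ge G_T$. Hence a mass for the even gaugino alone always gives $m^2_\phi\ge0$, and a mass for the odd gaugino alone always gives
$m^2_\phi\le0$. In general, eq.~(\ref{bracket}) implies $m^2_-\le m^2_\phi\le m^2_+$, with
\be
m^2_-=4g_6^2Q^2\intp\big[\delta G_T-\delta G_\partial\big],\qquad
m^2_+=4g_6^2Q^2\intp\big[\delta G_T-\delta G_D\big].\label{range}
\ee

Let us show that neither limit can be improved. Suppose that the complement $H$ of $\Omega$ is a region of nonzero area with smooth boundary, and let
$\theta_H$ be its characteristic function.
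\begin{itemize}
\item $\mu_1=0$ and $\mu_2=\mu\,\theta_H$, with $\mu\to\infty$.

In eq.~(\ref{va}), take any smooth $u^1$, and $u^2=\varphi/\mu$ with $\varphi$ smooth and supported in the interior of $H$. The bracket tends to
$2\,{\rm Re}(f,u^1)-p^2\|u^1\|^2-\|\partial u^1-\varphi\|^2$. Letting $\varphi$ approximate $\partial u^1$ on $H$ removes the gradient term there.
We can then cut off $u^1$ just outside $\Omega$ at no cost, which removes the remaining integral over $H$. What is left is the right-hand side of
eq.~(\ref{dual}) on $\Omega$, with no boundary condition on $u^1$. Functions smooth up to the boundary are dense in the norm
$(\|u\|^2+\|\partial u\|^2)^{1/2}$ on $\Omega$ \cite{friedrichs}, so the supremum is $(f,G_\partial f)$. Together with $G_\lambda\le G_\partial$, this gives
$(f,G_\lambda f)\to(f,G_\partial f)$.

\item $\mu_2=0$ and $\mu_1=\mu\,\theta_H$, with $\mu\to\infty$.

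In eq.~(\ref{vb}), take $Z_2=\varphi/\mu$, let $\varphi$ approximate $\bar\partial Z_1$ on $H$, and cut off $Z_1$ just outside $\Omega$. This leaves the bracket in
eq.~(\ref{Gd}), now with no boundary condition on $Z_1$. In eq.~(\ref{dual}), the adjoint variable $u$ must then vanish on the boundary, so that
$\|\partial u\|=\|\nabla u\|$ and the infimum is $(f,G_Df)$. Together with $G_\lambda\ge G_D$, this gives $(f,G_\lambda f)\to(f,G_Df)$.
\end{itemize}
The bounds (\ref{disc}) allow us to take both limits under the momentum integral. They also make $m^2_\phi$ continuous in $\mu$, and $m^2_\phi=0$ at $\mu=0$.
Therefore gaugino masses in $H$ produce every value between $m^2_-$ and $m^2_+$. The lower limit is strictly negative. Indeed, $G_\partial\ge G_T$ for all $p$, and
a constant trial function in eq.~(\ref{dual}) gives $(f,G_\partial f)\ge1/(p^2|\Omega|)$. At small $p$, this exceeds $(f,G_Tf)\simeq1/(p^2\Vol)$.

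Next, we show that negative values also occur for a mass on a line. Consider the thin-wall limit
\be
\mu_1=0,\qquad\mu_2=2\gamma\,\delta(x_5-\pi R_5),
\ee
with real $\gamma$. Then $u^2$ is continuous across the line, and $u^1$ jumps by $2\gamma u^2$. For a Fourier mode $e^{ikx_6}$ with $k=n_6/R_6$, we have
$\partial=\partial_5+k$. Let us define
\be
\ell=\pi R_5,\qquad q=\sqrt{p^2+k^2},\qquad\tau=\tanh q\ell,
\ee
and write the boundary values as $u^1(\pm\ell)=a\pm c$ and $u^2(\pm\ell)=-c/\gamma$. We maximize eq.~(\ref{va}) at fixed $a$ and $c$, with a point source at $x_5=0$.
The result is the Dirichlet value plus
\be
\frac{2a}{\cosh q\ell}-2q\tau a^2-4kac-2q\Big(\frac1\tau+\frac{\tau}{\gamma^2}\Big)c^2 .\label{quad}
\ee
The term $4kac$ comes from the total derivative in $|(\partial_5+k)u^1|^2$. The maximum of eq.~(\ref{quad}) over $a$ and $c$ is
\be
\frac1{q\sinh2q\ell}\bigg[1+\frac{\gamma^2k^2}{\gamma^2p^2+q^2\tau^2}\bigg].
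\ee
Subtracting the supersymmetric value at $\gamma=0$, we find
\be
m^2_\phi=-\frac{2g_6^2Q^2}{\pi R_6}\sum_{n_6\in{\bf Z}}\intp\,
\frac{\gamma^2k^2}{q\sinh(2q\ell)\,(\gamma^2p^2+q^2\tau^2)}<0 .\label{line}
\ee
Since $m^2_{\rm SS}\ge0$ by eq.~(\ref{SS}), this mass term is not equivalent to any twist.

In the notation of Ref.~\cite{lee}, where $\mu_1=2m\,\delta(x_5-\ell)$ and $\mu_2=\rho\mu_1$, our example is the limit $m\to0$ at fixed $m\rho=\gamma$. The equivalence found there
is exact for $\rho=1$, when the matching across the line is an $SU(2)_R$ rotation. Eq.~(\ref{line}) shows that on $T^2/Z_2$ it does not extend to all unequal masses.
The reason is that the $Z_2$ does not force $u^2$ to vanish along the line. Accordingly, the term with $k=0$ drops out of eq.~(\ref{line}), in agreement with
the 5d analysis \cite{choilee}.

For $\gamma\to\infty$, the boundary values of $u^1$ are free, so eq.~(\ref{line}) tends to $m^2_-$ of the strip $|x_5|<\ell$. The upper limit for the strip is
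$m^2_+=m^2_{\rm max}=m^2_{\rm SS}(\frac12,0)$. For $R_6\gg R_5$, the sum over $n_6$ and the integral over $p$ combine into a 5d integral. The angular average of $k^2/p^2$ is
$\frac12$, and $\int_0^\infty dq\,q^3/\sinh2q\ell=\pi^4/(128\ell^4)$. The optimal range for gaugino masses on one line is then
\be
-\frac{g_6^2Q^2}{768\pi^3R_5^4}\le m^2_\phi\le\frac{g_6^2Q^2}{384\pi^3R_5^4}.
\ee
The upper end is the non-decoupling term of Ref.~\cite{lee}. We now see that it is the largest effect that any sector on this line can have.

Lastly, let us consider a hidden brane of codimension two. We confine an arbitrary hidden sector to a disc $H$ of radius $\varepsilon$ around a fixed point $y_*\ne0$,
and take $\varepsilon\to0$ on a fixed torus. We set $R=\sqrt\Vol$ and $L=\ln(R/\varepsilon)$. Below, $C$ and $\kappa$ denote positive constants that depend only on the torus.

The propagators $G_N$ and $G_\partial$ are hardly affected by the hole. To see this, let $g=G_Tf$, and take $Z=-\zeta\,\partial g$ in eq.~(\ref{Gd}). Here $0\le\zeta\le1$ is a radial
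cutoff which vanishes near $H$, equals one for $|y-y_*|\ge2\varepsilon$, and obeys $|\nabla\zeta|\le C/\varepsilon$. Then
\be
f-\bar\partial Z=p^2\zeta g+\bar\partial\zeta\,\partial g .
\ee
For $\zeta=1$, the bracket in eq.~(\ref{Gd}) would equal $(f,G_Tf)$. Since $g$ is even about $y_*$, its gradient vanishes there, and
$|\bar\partial\zeta\,\partial g|\le C\sup|\nabla\nabla g|$, with the supremum taken over $|y-y_*|\le2\varepsilon$. In that disc we have $p^2|g|+|\nabla\nabla g|\le Ce^{-\kappa p}$. This follows from the
image sum at large $p$, and from the regularity of $g-1/(p^2\Vol)$ at small $p$. Hence
\be
0\le\delta G_N-\delta G_T\le\delta G_\partial-\delta G_T\le C\varepsilon^2\,\frac{e^{-2\kappa p}}{p^2}.
\ee
It follows that $m^2_-=O(\varepsilon^2)$ and $m^2_{\rm max}=m^2_++O(\varepsilon^2)$.

To evaluate $m^2_+$, we note that $G_T(y,0)-G_D(y,0)$ solves the homogeneous equation in $\Omega$, and equals $G_T(y,0)$ on $\partial H$. Comparing it with the positive solution
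$G_T(y,y_*)$ by the maximum principle, we get
\be
\min_{y\in\partial H}\frac{G_T(y,0)}{G_T(y,y_*)}\le\frac{\delta G_T-\delta G_D}{G_T(0,y_*)}\le\max_{y\in\partial H}\frac{G_T(y,0)}{G_T(y,y_*)}.\label{maxp}
\ee
For $p\le1/R$ and $y\in\partial H$, both $G_T(y,0)$ and $G_T(0,y_*)$ equal $1/(p^2\Vol)+O(1)$, while $G_T(y,y_*)=1/(p^2\Vol)+L/2\pi+O(1)$. Thus
\be
\delta G_T-\delta G_D=\frac{1+O(p^2R^2)+O(1/L)}{p^2\Vol\,(1+p^2\Vol L/2\pi)} .
\ee
The integral of this expression over $p\le1/R$, with the measure $p^3dp/8\pi^2$, is $(\ln L+O(1))/(8\pi\Vol^2L)$.
For $p>1/R$, we use $G_T(y,0)\,G_T(0,y_*)\le Ce^{-\kappa p}$ and $G_T(y,y_*)\ge K_0(p\varepsilon)/2\pi$ in eq.~(\ref{maxp}). The range $p<1/\sqrt{R\varepsilon}$, where
$K_0(p\varepsilon)\ge L/2-C$, contributes $O(1/L)$. The rest is exponentially small in $\sqrt{R/\varepsilon}$.

We have shown that $m^2_+$ is approached by gaugino masses, and that $m^2_{\rm max}$ is never exceeded. Therefore the supremum over all unitary hidden branes of thickness
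$\varepsilon$ is
\be
\sup m^2_\phi=\frac{g_4^2Q^2}{8\pi^3R_5R_6}\,\frac{\ln L+O(1)}{L},\qquad L=\ln\frac R\varepsilon .\label{point}
\ee
For gaugino masses of any strength and profile, we also have $m^2_\phi\ge-O(\varepsilon^2)$. So the scalar mass goes to zero in the thin-brane limit, however the gaugino masses
are scaled with $\varepsilon$. The logarithm mentioned in Ref.~\cite{lee} cannot grow without limit once the mass insertions are summed. This agrees with the classical running of
codimension-two mass terms \cite{wise,dudas}, whose resummation moves the logarithm to the denominator. Eq.~(\ref{point}) shows that no other unitary dynamics on the
hidden brane can give a larger mass.

\section{Conclusion}

We studied the mass of a brane scalar on $T^2/Z_2$ due to an arbitrary unitary SUSY breaking sector at a distance. The field equations and the canonical commutators near the
visible brane are enough to bound the exact propagators of the vector multiplet. As a result, the mass at order $Q^2$ is UV finite to all orders in the hidden couplings, and obeys the
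geometric bound (\ref{main}). The antiperiodic SS twist gives the maximum for breaking on the distant lines in 6d, and for breaking on the distant brane in 5d. For a thin hidden brane of
codimension two, the optimal bound vanishes as $\ln L/L$. General gaugino masses fill the range (\ref{range}), which includes tachyonic values.

Our derivation assumes that the vector multiplet is free near the visible brane. For a non-abelian group, the results hold with $Q^2$ replaced by the quadratic Casimir at lowest order in the
interactions inside $\Omega$, provided that the hidden sector preserves the gauge group. We have not bounded the corrections from bulk loops and higher-derivative operators inside $\Omega$,
from higher orders in the visible couplings, or from gravity. It would be interesting to see whether the gravitational contribution obeys a similar bound.

\end{document}
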